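\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\rN}{\mathrm N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title[Integral stability for configurations in closed manifolds]{Integral homological stability and periodicity for configuration spaces on closed manifolds}
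\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed manifolds whose unordered configuration spaces satisfy homological stability with integer coefficients: they are exactly those which are odd-dimensional or non-orientable. For all other closed manifolds, stability already fails with coefficients in $\bF_3$.

We then show that the integral homology is nevertheless eventually periodic in the number of points. The only exception is degree $n-1$ for a rational homology sphere of even dimension $n$. These results improve theorems of Cantero--Palmer and Kupers--Miller, which in even dimensions concern localised or finite coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, smooth manifold of dimension $n\geq2$ and Euler characteristic $\chi$. We write $C_k(M)$ for the space of $k$-element subsets of $M$, and $M^\star$ for the complement of a point. Placing a new point next to the puncture defines the \emph{stabilisation map}
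\[
C_k(M^\star)\longrightarrow C_{k+1}(M^\star).
\]
It is split-injective on homology, and an isomorphism on $H_i$ for $k\geq 2i$ \cite{McD,Se,RW13}. We call $k\geq2i$ the \emph{stable range}.

There is no such map for $M$ itself, and $H_1(C_k(S^2);\bZ)\cong\bZ/(2k-2)$ does not stabilise. Stability does hold with coefficients in $\bQ$ or $\bF_2$ \cite{Ch,RW13,Kn}. For other coefficients, the strongest results we know are the following two, which sharpen work of Bendersky--Miller \cite{BM} and Nagpal \cite{Nag}.

\begin{theorem*}[Cantero--Palmer {\cite[Theorem A]{CP}}]
Let $n$ be even and let $\ell$ be a set of primes, with $2\notin\ell$ if $\chi$ is odd. In the stable range, $H_i(C_k(M);\bZ_{(\ell)})$ depends only on the $p$-adic valuations of $2k-\chi$ for $p\in\ell$.
\end{theorem*}

\begin{theorem*}[Kupers--Miller {\cite[Theorem A]{KM}}]
In the stable range, $H_i(C_k(M);\bZ)$ is independent of $k$ if $n$ is odd, and $H_i(C_k(M);\bZ/m)$ depends only on $2k$ modulo $m$ if $n$ is even.
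\end{theorem*}

For even $n$ these theorems leave room for infinitely many integral homology groups in each degree. They do not say whether the behaviour of $S^2$ is typical.

\para{Integral stability.}
Our main result decides the question of integral stability for every closed manifold.

\begin{atheorem}\label{thm:a}
The following are equivalent.
\begin{enumerate}
\item $H_i(C_k(M);\bZ)\cong H_i(C_{k+1}(M);\bZ)$ whenever $k\geq 2i$.
\item For each $i$, the dimension of $H_i(C_k(M);\bF_3)$ is constant for large $k$.
\item $M$ is odd-dimensional or non-orientable.
\end{enumerate}
\end{atheorem}

The odd-dimensional case is the theorem of Kupers and Miller. What we prove is stability for non-orientable manifolds of even dimension, and its failure for all orientable ones. An earlier sign that the prime $3$ is special occurs for the torus: Idrissi and Roca i Lucio \cite{IR}, using a computation of Napolitano, show that for odd $p$ the group $H_{2p-2}(C_{2p}(S^1\times S^1);\bZ)$ has $p$-torsion exactly when $p\neq3$.

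\begin{remark}\label{rem:conflict}
Corollary E of \cite{CP}, which is deduced from Theorem D there, asserts stability over $\bF_p$ whenever $\chi\equiv1 \bmod p$. By Theorem \ref{thm:a} this is false for $p=3$, for instance for $S^2\times S^2$ and for the surface of genus two. We locate the gap in Remark \ref{rem:gap}. It does not affect the results of \cite{CP} that we use.
\end{remark}

\para{Integral periodicity.}
When stability fails, it almost always fails in a bounded way.

\begin{atheorem}\label{thm:b}
Fix $i\geq0$, and exclude the case in which $M$ is an even-dimensional rational homology sphere and $i=n-1$. Then there is an integer $N=N(M,i)\geq1$ such that, in the stable range, $H_i(C_k(M);\bZ)$ depends only on $\gcd(2k-\chi,N)$. In particular it is periodic in $k$.

In the excluded case the group contains an element of order $2k-2$ for each $k\geq2i$, so it is not eventually periodic.
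\end{atheorem}

On the way we remove the restriction at the prime $2$ from the theorem of Cantero and Palmer.

\begin{atheorem}\label{thm:c}
For every set of primes $\ell$, the group $H_i(C_k(M);\bZ_{(\ell)})$ depends, in the stable range, only on the $p$-adic valuations of $2k-\chi$ for $p\in\ell$. In particular the $\bZ_{(2)}$-homology stabilises if $\chi$ is odd.
\end{atheorem}

As in \cite{KM}, our isomorphisms are isomorphisms of abstract groups. We do not determine the least $N$ in Theorem \ref{thm:b}, nor the first degree in which stability fails.

\para{Outline.}
Section \ref{s:puncture} treats Theorem \ref{thm:c} and non-orientable manifolds. Section \ref{s:model} gives an algebraic model for the orientable case. We use it over $\bF_3$ in \S\ref{s:three} to complete Theorem \ref{thm:a}, and over $\bQ$ in \S\ref{s:transfer} to prove Theorem \ref{thm:b}. By \cite{KM} we may, and do, assume from now on that $n$ is even.

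\section{Homological stability via the punctured manifold}\label{s:puncture}

\subsection{An exact sequence}
Abbreviate $C_k=C_k(M^\star)$ and take coefficients in $R=\bZ$, $\bQ$ or $\bZ/m$. A homology class of $C_r(\bR^n\smallsetminus0)$ acts on $\bigoplus_kH_*(C_k)$ by insertion around the puncture. We need three such operators:
\begin{itemize}
\item the stabilisation $s$, given by a single point;
\item $T$, given by one point running over a sphere around the puncture;
\item $\pi$, given by the $\RP^{n-1}$ of antipodal pairs on a small sphere away from the puncture.
\end{itemize}
By \cite[\S9]{RW13} and \cite[\S\S5.2--5.3]{CP}, whose orientations we adopt, we have
\begin{equation}\label{eq:comm}
s\pi=\pi s,\qquad sT-Ts=2\pi,
\end{equation}
and the exact sequence of the pair $(C_k(M),C_k)$ takes the form
\begin{equation}\label{eq:les}
\cdots\to H_{i-n+1}(C_{k-1})\xrightarrow{T}H_i(C_k)\to H_i(C_k(M))\to H_{i-n}(C_{k-1})\xrightarrow{T}\cdots.
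\end{equation}

Let $\cH_j$ be the colimit of the $H_j(C_k)$ along $s$. It is finitely generated. For $k>2j$, the operator $T$ on $H_j(C_{k-1})$ defines a map $T(k)\colon\cH_j\to\cH_{j+n-1}$, and
\begin{equation}\label{eq:shift}
T(k+1)=T(k)-2\pi.
\end{equation}
For $k\geq2i$ we obtain a short exact sequence
\begin{equation}\label{eq:ses}
0\to\coker\bigl(T(k)|\cH_{i-n+1}\bigr)\to H_i(C_k(M))\to\ker\bigl(T(k)|\cH_{i-n}\bigr)\to0.
\end{equation}

We avoid the extension problem by counting elements, as in \cite{KM}. A finitely generated abelian group $G$ is determined by its rank and the orders of its $m$-torsion subgroups $G[m]$. The rank $b_i$ of $H_i(C_k(M);\bZ)$ is constant in the stable range \cite{Ch,Kn}.

\begin{lemma}\label{lem:count}
Let $k,l\geq2i$. If $H_j(C_k(M);\bZ/m)$ and $H_j(C_l(M);\bZ/m)$ have the same order for all $j\leq i$, then so do $H_i(C_k(M);\bZ)[m]$ and $H_i(C_l(M);\bZ)[m]$.
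\end{lemma}
\begin{proof}
The universal coefficient theorem gives
\[
|H_j(-;\bZ/m)|=m^{b_j}\cdot|H_j(-;\bZ)[m]|\cdot|H_{j-1}(-;\bZ)[m]|.
\]
Now induct on $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:c}}
The theorem follows from the next statement, applied to powers of the primes in $\ell$.

\begin{proposition}\label{prop:gcd}
For $k\geq2i$, the order of $H_i(C_k(M);\bZ)[m]$ depends only on $\gcd(2k-\chi,m)$.
\end{proposition}
\begin{proof}
Take $R=\bZ/m$ and suppose that $\gcd(2k-\chi,m)=\gcd(2l-\chi,m)$. By \eqref{eq:shift}, $T(k)$ depends only on $2k$ modulo $m$, so we may assume that $k$ is large. Choose an odd $r\geq3$, prime to $m$, with $r(2k-\chi)\equiv2l-\chi\bmod m$.

Let $\rho_r\colon C_k\to C_{rk}$ be the replication map of a vector field on $M$ which vanishes at most at the puncture. It replaces each point by $r$ nearby points in the direction of the field. It is an isomorphism on $\bZ[\frac1r]$-homology in the stable range \cite[Theorem B]{CP}, and the calculation of the class $\sigma_f$ in \cite[\S\S5.3--5.4]{CP} says that
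\[
\rho_rT=\bigl(r\,Ts^{r-1}+\chi r(r-1)\,\pi s^{r-2}\bigr)\rho_r .
\]
Thus $T(k)$ is isomorphic, as a homomorphism, to $r\bigl(T(rk)+\chi(r-1)\pi\bigr)=rT(k')$, where $k'=rk-\chi(r-1)/2$. Since $2k'-\chi=r(2k-\chi)$, we have $T(k')=T(l)$. Apply \eqref{eq:ses} and Lemma \ref{lem:count}.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem D]{CP} uses maps $S^{n-1}\times C_k\to S^{n-1}\times C_{k+1}$ which add a point in the given direction, and restricts them to the K\"unneth summand $[S^{n-1}]\times H_*(C_k)$. They do not preserve this summand, since they send $[S^{n-1}]\times z$ to $[S^{n-1}]\times sz+[\mathrm{pt}]\times Tz$. As we have just seen, replication relates $k$ to $rk-\chi(r-1)/2$ rather than to $rk$.
\end{remark}

\subsection{Non-orientable manifolds}
We would like to reverse the sign of $\pi$ by carrying the pair of points around an orientation-reversing loop. The following lemma allows the pair to pass the other points of the configuration. Vanishing statements of this kind are used by Himes \cite{Hi} to construct stabilisation maps on closed manifolds.

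\begin{lemma}\label{lem:three}
$H_j(C_3(\bR^n);R)=0$ for $j\geq2n-2$.
\end{lemma}
\begin{proof}
The space $C_3(\bR^n)$ is equivalent to a finite complex of dimension $2n-2$ \cite{BZ}, so it suffices to show that $H^{2n-2}(C_3(\bR^n);\bZ)=0$. Top-degree cohomology is right exact in the local coefficient system. Hence this group is a quotient of the $\Sigma_3$-coinvariants of $H^{2n-2}$ of the ordered configuration space.

The latter cohomology group is spanned by the translates of $g_{12}g_{13}$, where the classes $g_{ab}=g_{ba}$ have odd degree $n-1$ and satisfy $g_{12}g_{23}+g_{23}g_{31}+g_{31}g_{12}=0$ \cite[Part III]{CLM}. The transposition $(23)$ negates $g_{12}g_{13}$, so the coinvariants are killed by $2$. The three-term relation shows that they are killed by $3$.
\end{proof}

\begin{proposition}\label{prop:nonor}
If $M$ is non-orientable, then $2\pi=0$ on $H_*(C_k;R)$. Consequently $H_i(C_k(M);\bZ)$ is independent of $k\geq2i$.
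\end{proposition}
\begin{proof}
Let $Y_k=\{(\mathbf q,y)\in C_k\times M^\star\mid y\notin\mathbf q\}$, and let $\mathcal O$ be the orientation system of $T_yM$, with fibre $R$. The projective spaces of the $T_yM$ form a bundle over $Y_k$. Since $n$ is even, its fibres are orientable, with orientation system $\mathcal O$. Its total space maps to $C_{k+2}$ by $(\mathbf q,y,\pm v)\mapsto\mathbf q\cup\{\exp_y(\pm\epsilon v)\}$, for a small positive function $\epsilon$ on $Y_k$. Composing with the Gysin map of the bundle gives
\[
\Pi\colon H_j(Y_k;\mathcal O)\longrightarrow H_{j+n-1}(C_{k+2};R).
\]
The complement of $Y_k$ in $C_k\times M^\star$ is a closed submanifold diffeomorphic to $Y_{k-1}$, with normal bundle $T_yM$. So there is an exact sequence
\[
H_{j-n+1}(Y_{k-1};R)\xrightarrow{\ \partial\ }H_j(Y_k;\mathcal O)\longrightarrow H_j(C_k\times M^\star;\mathcal O),
\]
where $\partial$ is the Gysin map of the normal sphere bundle followed by its inclusion.

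We claim that $\Pi\partial=0$. A class $c$ of degree $e=j-n+1$ is carried by a map $B\to Y_{k-1}$ from an $e$-dimensional complex. By naturality of Gysin maps, $\Pi\partial c$ comes from a class of degree $e+2n-2$ on an $(S^{n-1}\times\RP^{n-1})$-bundle over $B$. The configurations which occur over $(\mathbf q,y)$ consist of $\mathbf q$ and three points in a small ball around $y$. The map to $C_{k+2}$ therefore factors through a $C_3(\bR^n)$-bundle over $B$. By Lemma \ref{lem:three} and the Serre spectral sequence, this bundle has no homology in degree $e+2n-2$. This proves the claim.

Represent $z\in H_j(C_k;R)$ by a cycle which stays away from the puncture, and let $y$ be close to the puncture. This gives $z\times y\in H_j(Y_k;\mathcal O)$ with $\Pi(z\times y)=\pm\pi z$. As $M^\star$ is connected and non-orientable, $2[y]=0$ in $H_0(M^\star;\mathcal O)$. Hence $2(z\times y)$ lies in the image of $\partial$, and $2\pi z=0$.

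By \eqref{eq:shift}, the maps $T(k)$ are independent of $k$ for each $R=\bZ/m$. The last assertion follows from \eqref{eq:ses} and Lemma \ref{lem:count}.
\end{proof}

\section{An algebraic model via symmetric products}\label{s:model}

From now on $M$ is oriented and $\bF$ is $\bQ$ or $\bF_3$. We start from a simplicial form of Randal-Williams' presentation of configuration spaces by symmetric products \cite{RW24}. Over $\bQ$ the outcome is the known model of \cite{FT,Kn}, derived as in \cite{RW24}. For surfaces with boundary, a related description by divided power algebras is due to Bianchi and Stavrou \cite{BS}.

\subsection{Configuration spaces and Tor}
The Koszul sign rule is in force, and $\Gamma(V)$ denotes the free divided power algebra on $V$, which is exterior on the odd part. Put $H=H_*(M;\bF)=\bF x\oplus H_+$, where $x$ is the class of a point and $H_+$ is the part of positive degree. Let $\bar H$ be a second copy of $H$. Let $\Delta\colon\bar H\to\Sym^2H$ be the coproduct followed by multiplication.

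Choose a finite simplicial set with realisation $M$. Let $\cS$ be the simplicial $\bF$-algebra which in each level is polynomial on the simplices, these having \emph{weight} $1$. The squares of the simplices generate a subalgebra $\bar\cS$, a copy of $\cS$ with doubled weights. Put $\cR=\cS\otimes_{\bar\cS}\bF$. We write $\rN$ for normalised chains and $H_*$ for their homology.

In weight $k$, the algebra $\cR$ consists of the chains of the $k$th symmetric product of $M$ relative to the fat diagonal. Since $C_k(M)$ is an oriented $nk$-manifold,
\begin{equation}\label{eq:pd}
H_e(\cR)_{\text{weight }k}\cong H_e^{\mathrm{BM}}(C_k(M);\bF)\cong H^{nk-e}(C_k(M);\bF).
\end{equation}
Accordingly, an element of weight $k$ and degree $e$ is said to have \emph{codegree} $nk-e$. The \emph{series} of a bigraded vector space is its Poincar\'e series, with $q$ recording weight and $t$ recording codegree. Tor groups carry their total degree.

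Let $K_m$ be the reduced simplicial vector space on $S^m$. A class $a\in H_m(\cA)$ of a simplicial commutative algebra $\cA$ is classified by a map $\Sym K_m\to\cA$. We denote the image of $\theta\in H_*(\Sym K_m)$ by $\theta(a)$. We use two classical facts.

First, $\rN\cA$ is a commutative differential graded algebra with natural divided powers $\gamma_j$ in positive even degrees, which pass to homology (see \cite{Ca,Ri}). Second, by Cartan's calculation of $H_*(K(\bZ,m);\bF)=H_*(\Sym K_m)$ in \cite{Ca}, with weights as in \cite{Mi},
\begin{equation}\label{eq:cartan}
H_*(\cS)=\bF[x]\otimes\Gamma(H_+\oplus H').
\end{equation}
Here $H'=0$ over $\bQ$. Over $\bF_3$ it has a basis of elements $\theta(u)$, where $u\in H_m$ with $m>0$, and $\theta\in H_e(\Sym^jK_m)$ with $3\mid j$ and $e<jm$. The same description, with bars, applies to $\bar\cS$. The map $H_*(\bar\cS)\to H_*(\cS)$ restricts to $\Delta$ on $\bar H$.

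\begin{proposition}\label{prop:tor}
There is a bigraded isomorphism $H_*(\cR)\cong\Tor^{H_*(\bar\cS)}(H_*(\cS),\bF)$ of $H_*(\cS)$-modules.
\end{proposition}
\begin{proof}
Since $\cS$ is levelwise free over $\bar\cS$, we have $\rN\cR\simeq\rN\cS\otimes^{\mathbb L}_{\rN\bar\cS}\bF$. Choosing cycles for the generators in \eqref{eq:cartan} gives quasi-isomorphisms of divided power algebras $H_*(\cS)\to\rN\cS$ and $H_*(\bar\cS)\to\rN\bar\cS$.

The two resulting maps $H_*(\bar\cS)\to\rN\cS$ send each generator to a pair of homologous cycles. Such a pair is the pair of endpoints of a cycle in $\rN(\cS^I)$, where $\cS^I$ is the simplicial path algebra. By freeness, the two maps lift jointly to an algebra map $H_*(\bar\cS)\to\rN(\cS^I)$. We obtain quasi-isomorphisms of $H_*(\bar\cS)$-algebras
\[
H_*(\cS)\longrightarrow\rN\cS\longleftarrow\rN(\cS^I)\longrightarrow\rN\cS,
\]
where the structure on the last term comes from $\rN\bar\cS$. Take the derived tensor product with $\bF$.
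\end{proof}

\subsection{Reduction to a finite-dimensional algebra}
In this subsection and in \S\ref{s:three}, $\bF=\bF_3$. The next lemma is a form of the familiar vanishing of homotopy operations on products.

\begin{lemma}\label{lem:products}
Let $a\in H_l(\cA)$ and $b\in H_m(\cA)$ with $l,m>0$. Then $\theta(ab)=0$ for all $\theta\in H_*(\Sym^jK_{l+m})$ with $j\geq3$.
\end{lemma}
\begin{proof}
Put $U=K_l\otimes K_m\simeq K_{l+m}$, and first let $j=3$. Let $G\subset\Sigma_3$ be the cyclic subgroup of order $3$. The projection $(U^{\otimes3})_G\to\Sym^3U$ is split surjective, and its composite to $\cA$ factors through $(K_l^{\otimes3})_G\otimes(K_m^{\otimes3})_G$. So it suffices to show that
\[
(S^{3l}\wedge S^{3m})/G\longrightarrow S^{3l}/G\wedge S^{3m}/G
\]
is zero on reduced cohomology. This map is an iterated suspension of the quotient map $L_{l+m}\to L_l*L_m$, where $L_r=S^{2r-1}/G$ is a lens space. Every reduced class of the join is the Mayer--Vietoris coboundary of a class $c\in H^*(L_l\times L_m)$. As $H^*(BG)\to H^*(L_r)$ is onto, the pullback of $c$ to $(S^{2l-1}\times S^{2m-1})/G$ comes from $BG$. It therefore extends over $L_{l+m}$, and its coboundary vanishes.

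Now let $j=3d+r$ with $d\geq1$ and $0\leq r\leq2$. The subgroup $(\Sigma_3\wr\Sigma_d)\times\Sigma_r$ has index prime to $3$ in $\Sigma_j$, so $\Sym^d(\Sym^3U)\otimes\Sym^rU\to\Sym^jU$ is split surjective. We have shown that $\Sym^3U\to\cA$ is null-homotopic as a map of simplicial vector spaces. Hence so is $\Sym^d(\Sym^3U)\to\Sym^d\cA\to\cA$.
\end{proof}

By Poincar\'e duality, $\Delta\overline{[M]}$ is a non-degenerate quadratic element. Fix a homogeneous basis of $H$ in which its component in $\Sym^2H_{n/2}$ has the form $\sum\pm u_\iota^2$ or $\sum a_\iota b_\iota$, according to the parity of $n/2$. Define
\[
Q=\Sym(H)/(u^3\mid u\in H_{\mathrm{even}}).
\]
Every even quadratic monomial $\mu$ in the basis has $\mu^3=0$ in $Q$. So there is an algebra map $\Gamma(\Sym^2H)\to Q$ which is the identity on $\Sym^2H$ and satisfies
\begin{equation}\label{eq:rule}
\gamma_j(\mu)\longmapsto\mu^j/j!\quad(j\leq2),\qquad\gamma_j(\mu)\longmapsto0\quad(j\geq3).
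\end{equation}
Composing with $\Gamma(\Delta)$ makes $Q$ a $\Gamma(\bar H)$-module.

Fix $d\geq1$ such that $Q$ vanishes in weights $\geq2\cdot3^d$. Let $E\subset\bF[\bar x]\otimes\Gamma(\bar H_+)$ be generated by $\bar H$ and the $\gamma_{3^i}(\bar u)$, for $i<d$ and $u$ an even basis element of $H_+$. It acts on $Q$ through the evident map $E\to\Gamma(\bar H)$. Let $h(q,t)$ be the series of $\Tor^E(Q,\bF)$, and let $\omega$ be a primitive complex cube root of unity.

\begin{proposition}\label{prop:criterion}
We have $h\in\bZ[q][[t]]$. If $\dim H_i(C_k(M);\bF_3)$ is eventually constant for each $i$, then $h(\omega,t)=0$.
\end{proposition}
\begin{proof}
We first show that each generator $\theta(\bar u)$ of $\bar H'$ maps into the ideal $(x^3)$ of $H_*(\cS)$. Let $\theta\in H_e(\Sym^jK_m)$, and write $\Delta\bar u$ as a sum of products $\mu$ of two classes. The map classifying this sum factors through $\bigotimes_\mu\Sym K_m$. So $\theta(\Delta\bar u)$ is a sum of terms $\prod_\mu\theta_\mu(\mu)$, where
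\[
\theta_\mu\in H_{e_\mu}(\Sym^{j_\mu}K_m),\qquad \textstyle\sum j_\mu=j,\qquad\sum e_\mu=e.
\]
If $j_\mu\leq2$, then $\Sym^{j_\mu}K_m$ is a summand of a tensor power, so $e_\mu=j_\mu m$. Since $e<jm$, each term has some $j_\mu\geq3$. If both factors of this $\mu$ have positive degree, then $\theta_\mu(\mu)=0$ by Lemma \ref{lem:products}. Otherwise $\mu=xu'$ and $\theta_\mu(\mu)=x^{j_\mu}\theta_\mu(u')$. This proves the assertion.

The divided powers of these generators then also map into $(x^3)$. The same dichotomy shows that \eqref{eq:rule} describes the divided powers of positive-degree monomials $\mu$ in $H_*(\cS)/x^3$. We therefore have decompositions of algebras
\[
H_*(\cS)/x^3=Q\otimes Q'',\qquad H_*(\bar\cS)=E\otimes E'',
\]
in which $E$ acts on $Q$ as above and $E''$ acts through its augmentation. Both $Q''$ and $E''$ are concentrated in weights divisible by $3$. The elements $\gamma_{3j}([M])$ span a tensor factor of $Q''$ with series $1/(1-q^3)$.

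The element $x^3=x\cdot\Delta\bar x$ is a non-zero-divisor in $H_*(\cS)$, and it acts as zero on the Tor group of Proposition \ref{prop:tor}. So passing to $H_*(\cS)/x^3$ multiplies the series of that group by $1+q^3t^{3n-1}$. With \eqref{eq:pd} we conclude that
\begin{equation}\label{eq:series}
(1+q^3t^{3n-1})\sum_{k,i}\dim H_i(C_k(M);\bF_3)\,q^kt^i=\frac{h(q,t)\,P(q^3,t)}{1-q^3},
\end{equation}
where $h$ and $P$ have non-negative coefficients and constant term $1$. By \eqref{eq:ses} the coefficients on the left are bounded for each fixed $i$. Hence $h$ and $P$ lie in $\bZ[q][[t]]$.

If these coefficients are eventually constant, then $(1-q)$ times the left side lies in $\bZ[q][[t]]$. Multiplying \eqref{eq:series} by $1-q^3$ and setting $q=\omega$ then gives $h(\omega,t)P(1,t)=0$. Since $P(1,t)\neq0$, the result follows.
\end{proof}

\section{Failure of stability at the prime three}\label{s:three}

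Put $w=\overline{[M]}$ and $E_1=\bF[w]/w^3$, so that $E=E_1\otimes E'$. The action of $E_1$ on $Q$ involves only the intersection form of $M$. We show that this action determines the leading pole of $h(\omega,t)$ at $t=1$. Ext groups with values in $\bF$ are graded like the Tor groups to which they are dual.

\subsection{Two families of self-extensions}
Here we remember only weight and parity, which does not change the Ext groups. Let $\epsilon$ be a variable of weight $3$ with $\epsilon^2=0$. A deformation of the $E$-module $Q$ over $\bF[\epsilon]$ is an extension $0\to\epsilon Q\to\widetilde Q\to Q\to0$. Yoneda product with it is an operator on $\Ext_E(Q,\bF)$ which changes weight by $3$.

\begin{lemma}\label{lem:cube}
For each linear form $\lambda$ on $H_{\mathrm{even}}$, the algebra
\[
Q_\lambda=\Sym(H)[\epsilon]/\bigl(u^3-\lambda(u)\epsilon\mid u\in H_{\mathrm{even}}\bigr)
\]
is a deformation of the $E$-module $Q$, on which $w$ acts as multiplication by $\Delta w$.
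\end{lemma}
\begin{proof}
The map $u\mapsto u^3$ is linear, so $Q_\lambda$ is free over $\bF[\epsilon]$. Even quadratic monomials still have cube zero, because $\epsilon^2=0$. So \eqref{eq:rule} defines the action.
\end{proof}

Write $\bullet$ for the intersection product on $H$, and let $\int\colon H\to\bF$ be the coefficient of $x$. Let $\partial_a$ be the derivation of $Q$ with $\partial_a(b)=\int a\bullet b$ for $b\in H$. Every partial derivative, with respect to any basis of $H$, has this form.

\begin{lemma}\label{lem:derivation}
For each even or odd $a\in H$ there is a deformation $Q[\epsilon]$ of the $E$-module $Q$, with $\epsilon$ of the parity of $a$, on which $w$ acts as $\Delta w+\epsilon\partial_a$.
\end{lemma}
\begin{proof}
For a supercommutative $\bF$-algebra $B$, let $H_B$ be the even part of $B\otimes H$. It is a commutative ring under $\bullet$, so no signs occur below. The algebra $\Gamma(\bar H)$ is the graded dual of the coordinate Hopf algebra of the additive group $B\mapsto H_B$. Hence a representation $g$ of this group, natural in $B$, defines a $\Gamma(\bar H)$-module by $g(v)=\sum_j\gamma_j(\bar v)$.

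For the module $Q$, write $\Delta\bar v=\sum_\mu r_\mu\mu$ with $r_\mu\in B$. Then $g(v)$ is multiplication by
\[
\prod_\mu\bigl(1+r_\mu\mu+\tfrac12(r_\mu\mu)^2\bigr).
\]
For $b\in H_B$ we have $\mu^2\,\partial_b\mu=0$ in $B\otimes Q$, and $\partial_b(\Delta\bar v)=2\,b\bullet v$ by Poincar\'e duality. Letting elements of $H_B$ act by multiplication, it follows that
\[
g(v)^{-1}\,\partial_b\,g(v)=\partial_b+2\,b\bullet v.
\]
Put $c(v)=\partial_{\epsilon a\bullet v}+\epsilon a\bullet v\bullet v$. Then
\[
g(v')^{-1}c(v)g(v')+c(v')=c(v)+2\,\epsilon a\bullet v\bullet v'+c(v')=c(v+v').
\]
So $v\mapsto g(v)(1+c(v))$ is a representation on $Q[\epsilon]$. It respects weights, and its linear term in the direction $[M]$ is $\Delta w+\epsilon\partial_a$.
\end{proof}

\subsection{Restriction to $E_1$}
We have $\Ext_{E_1}(\bF,\bF)=\Lambda[\alpha]\otimes\bF[\beta]$, with $\alpha\in\Ext^1$ and $\beta\in\Ext^2$. For a finite-dimensional $E_1$-module $V$ put
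\[
\widehat{\Ext}(V)=\Ext_{E_1}(V,\bF)[\beta^{-1}],\qquad\Phi(V)=\widehat{\Ext}(V)/\alpha .
\]
Every such $V$ is a sum of shifts of the modules $J_r=\bF[w]/w^r$ for $r=1,2,3$, and $\widehat{\Ext}(J_3)=0$. So the connecting maps of
\begin{equation}\label{eq:jordan}
0\to J_2\to J_3\to J_1\to0,\qquad0\to J_1\to J_3\to J_2\to0
\end{equation}
are isomorphisms. Thus $\widehat{\Ext}(V)$ is free over $\Lambda[\alpha][\beta^{\pm1}]$, with one generator for each summand $J_1$ or $J_2$.

Make $w$ primitive. The cup product then gives an isomorphism
\begin{equation}\label{eq:kunneth}
\Phi(V)\otimes_{\bF[\beta^{\pm1}]}\Phi(V')\cong\Phi(V\otimes V').
\end{equation}
This is clear for $V=J_1$ and $V=J_3$, and follows from \eqref{eq:jordan} for $V=J_2$.

\begin{lemma}\label{lem:matrix}
The deformations of Lemmas \ref{lem:cube} and \ref{lem:derivation}, restricted to $E_1$, generate the full algebra of $\bF[\beta^{\pm1}]$-linear endomorphisms of $\Phi(Q)$.
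\end{lemma}
\begin{proof}
In a suitable basis of even elements $u_\iota$ and odd elements $a_\kappa,b_\kappa$, not necessarily homogeneous in degree, we have $\Delta w=\sum\pm u_\iota^2+\sum a_\kappa b_\kappa$. So $Q$ is a tensor product of $E_1$-modules $\bF[u]/u^3$ and $\Lambda[a,b]$. The deformations given by a partial derivative, or by a coordinate function $\lambda$, affect only one factor. By \eqref{eq:kunneth} it suffices to treat each factor separately. We describe an extension by the map $m$ for which $w$ is deformed to $w+\epsilon m$. Its class is linear in $m$.

We have $\bF[u]/u^3=\langle1,u^2\rangle\oplus\langle u\rangle\cong J_2\oplus J_1$. Let $m_1$ send $u$ to $1$ and let $m_2$ send $u^2$ to $u$, each killing the other monomials. Up to split summands, they define the two extensions \eqref{eq:jordan}. So they act on the rank two module $\Phi$ as unit multiples of the two off-diagonal matrix units. Lemma \ref{lem:cube} provides $\pm(m_1+m_2)$, and Lemma \ref{lem:derivation} provides $\partial/\partial u=m_1+2m_2$. Their span contains $m_1$ and $m_2$, which generate the matrix algebra.

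We have $\Lambda[a,b]=\langle a\rangle\oplus\langle1,ab\rangle\oplus\langle b\rangle\cong J_1\oplus J_2\oplus J_1$. The map $\partial/\partial a$ sends $a\mapsto1$ and $ab\mapsto b$, while $\partial/\partial b$ sends $b\mapsto1$ and $ab\mapsto-a$. Each of these four components again defines one of the extensions \eqref{eq:jordan}. So the two maps act on $\Phi$ as $3\times3$ matrices $X$ and $Y$, one with units on the superdiagonal and one with units on the subdiagonal, all other entries being zero. The products $Y^iX^2Y^j$ for $0\leq i,j\leq2$ are unit multiples of the nine matrix units.
\end{proof}

\begin{proposition}\label{prop:lift}
The module $\Phi(Q)$ is non-zero. There are homogeneous classes $f_1,\dots,f_r\in\Ext_E(Q,\bF)$ which restrict to an $\bF[\beta^{\pm1}]$-basis of it, and whose weights are all congruent modulo $3$.
\end{proposition}
\begin{proof}
Return to the homogeneous basis of $H$. Let $z\in Q$ be the product of the top monomial in the basis elements of degree $>n/2$ with all the middle-degree elements $u_\iota$, respectively $a_\iota$. Every monomial of $\Delta w$ annihilates $z$, so $wz=0$.

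Let $I\subset Q$ be the ideal generated by $H_{<n/2}$ and the middle-degree products $u_\iota^2$, respectively $a_\iota b_\iota$. It is a monomial ideal which does not contain $z$. It contains every monomial occurring in $\Delta(\bar H)$, and hence the image of the augmentation ideal of $E$. So the coefficient of $z$ is an $E$-linear map $\phi\colon Q\to\bF$.

Over $E_1$, the map $\phi$ splits off the summand $\langle z\rangle\cong J_1$. Its image in $\Phi(Q)$ is therefore part of a basis. By Lemma \ref{lem:matrix}, the iterated Yoneda products of $\phi$ with our deformations restrict to a spanning set of $\Phi(Q)$. Their weights are congruent to the weight of $z$ modulo $3$. Pass to their homogeneous components and select a basis, which is possible because $\bF[\beta^{\pm1}]$ is a graded field.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}
The implication $(1)\Rightarrow(2)$ is the universal coefficient theorem, and $(3)\Rightarrow(1)$ is \cite{KM} together with Proposition \ref{prop:nonor}. For $(2)\Rightarrow(3)$ it suffices, by Proposition \ref{prop:criterion}, to show that $h(\omega,t)\neq0$.

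The algebra $E$ is a finite tensor product of algebras on one generator $v$, of codegree $c\geq2$. The series $h_E$ of $\Ext_E(\bF,\bF)$ is the product of the corresponding factors:
\[
\begin{array}{lll}
\bF[v], & v=\bar x, & 1+q^2t^{c-1};\\[2pt]
\Lambda[v], & v\text{ odd of weight }2, & 1/(1-q^2t^{c-1});\\[2pt]
\bF[v]/v^3, & v\text{ even of weight }e=2\cdot3^i,\quad & (1+q^et^{c-1})/(1-q^{3e}t^{3c-2}).
\end{array}
\]
Set $q=\omega$. At $t=1$ the factors of the first two kinds are finite and non-zero, and those of the third kind have a simple pole. So $h_E(\omega,t)$ has a pole of order exactly $\nu$, the number of factors of the third kind. One of these is $E_1$, so $\nu\geq1$.

The ring $\Ext_{E'}(\bF,\bF)$ is a finite tensor product of exterior and polynomial algebras, and its polynomial generators correspond to the denominators of the remaining factors. By the Hilbert--Serre theorem, the series of a finitely generated graded module over it is a rational function with the same denominator. At $q=\omega$, such a series has a pole of order at most $\nu-1$ at $t=1$.

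The classes $f_1,\dots,f_r$ define a map $f$ from $Q$ to a sum of $r$ shifts of $\bF$, in the derived category of bigraded $E$-modules. Let $C$ be its cone. The map $\widehat{\Ext}(f)$ is a map of free modules which is invertible modulo the nilpotent element $\alpha$, so it is invertible. Thus $\Ext_{E_1}(C,\bF)$ is a finitely generated torsion $\bF[\beta]$-module, and so is finite-dimensional. Equivalently, $C'=E'\otimes_E^{\mathbb L}C$ has finite-dimensional total homology. It is then built from finitely many shifts of $\bF$, so
\[
\Ext_E(C,\bF)=\Ext_{E'}(C',\bF)
\]
is finitely generated over the Noetherian ring $\Ext_{E'}(\bF,\bF)$. By the long exact sequence, so are the kernel and the cokernel of
\[
f^*\colon\bigoplus_{j=1}^r\Ext_E(\bF,\bF)\cdot f_j\longrightarrow\Ext_E(Q,\bF).
\]

Let $c_j$ be the codegree of $f_j$, and let $k_0$ be the common residue of their weights. As $t\to1$ we obtain
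\[
h(\omega,t)=\omega^{k_0}(t^{c_1}+\dots+t^{c_r})\,h_E(\omega,t)+O\bigl(|1-t|^{1-\nu}\bigr).
\]
Since $r\geq1$, the rational function $h(\omega,t)$ has a pole of order $\nu$. In particular it is non-zero.\qed

\section{Homological periodicity via the transfer}\label{s:transfer}

\subsection{Surjectivity of the transfer}
Let $\bF=\bQ$, and let $\tau\colon H_i(C_{k+1}(-))\to H_i(C_k(-))$ be the transfer, which sums over all ways of forgetting a point. On $M^\star$ it satisfies $\tau s-s\tau=1$.

Under \eqref{eq:pd}, the transfer is dual to multiplication by $[M]$ \cite[\S2.3]{RW24}. Take the puncture to be a vertex $x$. Then \eqref{eq:les} is dual to the homology sequence of the $\cR$-modules $0\to x\cR\to\cR\to\cR/x\to0$. Hence $\tau$ commutes with all the maps in \eqref{eq:les}.

Monotonicity of the Betti numbers of configuration spaces has been studied in \cite{EW,Ya}. We need the following statement about the transfer itself, in all degrees.

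\begin{proposition}\label{prop:transfer}
The map $\tau\colon H_i(C_{k+1}(M);\bQ)\to H_i(C_k(M);\bQ)$ is surjective, unless $M$ is a rational homology sphere and $(i,k)=(n,1)$.
\end{proposition}
\begin{proof}
Let $A=H^*(M;\bQ)$, with unit $e$ and top class $o$. Let $\bar A$ be a copy of $A$ with the opposite parity. Compute the Tor group of Proposition \ref{prop:tor} by the Koszul resolution, and dualise. We find that $\bigoplus_kH_*(C_k(M);\bQ)$ is the homology of
\[
L=\Sym(A\oplus\bar A),
\]
with $A$ in weight $1$ and $\bar A$ in weight $2$. We write a dot for the product of $L$ and juxtaposition for the cup product. After rescaling $\bar A$, the differential $D$ is the second-order operator which sums over all ways of replacing two unbarred factors $a\cdot b$ by $\overline{ab}$. The transfer is the derivation with $\tau(a)=\int_Ma$ and $\tau(\bar a)=0$.

Call the sum of the cohomological degrees of the factors of a monomial its \emph{height}. It is preserved by $D$. Let $a\mapsto\sum a'\otimes a''$ be the coproduct of the Frobenius algebra $A$. It raises degree by $n$, is cocommutative, has counit $\int_M$, and is $A$-linear in either factor. Define an even derivation $F$ of $L$ by
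\[
F(a)=|a|\sum a'\cdot a'',\qquad F(\bar a)=2|a|\sum\overline{a'}\cdot a''.
\]
It raises weight by $1$ and height by $n$.

We claim that $[D,F]=0$. This operator has order at most two, so it suffices to check this on products of at most two generators. We suppress the Koszul signs. First, $DF(a)=|a|\sum\overline{a'a''}$ vanishes, because $\sum a'a''$ has degree $|a|+n$. Next,
\[
DF(a\cdot b)=2(|a|+|b|)\sum\overline{(ab)'}\cdot(ab)''=FD(a\cdot b).
\]
The element $DF(\bar a\cdot b)$ is a multiple of $\sum\overline{(ab)'}\cdot\overline{(ab)''}$, which vanishes by cocommutativity and the change of parity. Finally $DF$ kills $\bar a$ and $\bar a\cdot\bar b$, and $D$ kills all of these products other than $a\cdot b$. This proves the claim.

Checking on generators, we see that $\tau F-F\tau$ is multiplication by twice the height. Let $W_{k,\eta}$ be the homology of $L$ in weight $k$ and height $\eta$. It is finite-dimensional, and $\tau F=F\tau+2\eta$ on it. The non-zero eigenvalues of $F\tau$ on $W_{k,\eta}$ are eigenvalues of $\tau F$ on $W_{k-1,\eta-n}$. By induction on $k$, all eigenvalues of $\tau F$ on $W_{k,\eta}$ are real and at least $2\eta$. So $W_{k,\eta}$ lies in the image of $\tau$ when $\eta>0$.

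In height $0$ the complex is $\bQ[e]\otimes\Lambda[\bar e]$, and its homology has basis $1,e$. We have $1=\tau(o)$. The class $e$ spans $H_n(C_1(M))$. If $M$ is not a rational homology sphere, there are classes $a,b$ of positive degree with $ab=o$. Then $e\cdot o-a\cdot b$ is a cycle whose transfer is $e$.
\end{proof}

\subsection{Bounding the torsion}

\begin{proposition}\label{prop:bounded}
Fix $j\geq0$, with $j>0$ if $M$ is a rational homology sphere. With integer coefficients, the torsion subgroups of $\coker\bigl(T(k)\colon\cH_j\to\cH_{j+n-1}\bigr)$, for $k>2j$, have bounded order.
\end{proposition}
\begin{proof}
We first work rationally. Let $V_l\subset H_j(C_l)$ and $V'_l\subset H_{j+n-1}(C_l)$ be the kernels of $\tau$. The relation $\tau s-s\tau=1$ gives $H_j(C_m)=\bigoplus_{l\leq m}s^{m-l}V_l$. Hence
\[
\cH_j\otimes\bQ=\bigoplus_lV_l,\qquad\cH_{j+n-1}\otimes\bQ=\bigoplus_lV_l'.
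\]
The transfer commutes with $T$, and so with $2\pi=sT-Ts$. Thus $TV_l\subset V'_{l+1}$ and $\pi V_l\subset V'_{l+2}$. By \eqref{eq:comm},
\begin{equation}\label{eq:triangular}
T(k)v=Tv-2(k-1-l)\,\pi v\qquad(v\in V_l).
\end{equation}

Let $Z_m$ be the kernel of $T$ on $H_j(C_m)$. By \eqref{eq:les} it is a quotient of $H_{j+n}(C_{m+1}(M))$, compatibly with $\tau$. So $\tau\colon Z_m\to Z_{m-1}$ is onto, by Proposition \ref{prop:transfer}. Its kernel is $\ker(T|V_m)$, whence $\dim Z_m=\sum_{l\leq m}\dim\ker(T|V_l)$. It follows that every $T(k)$ has rank
\[
r=\sum_l\operatorname{rank}(T|V_l).
\]

Choose a complement $U_l$ to $\ker(T|V_l)$ in $V_l$, and a projection $V'_{l+1}\to TU_l$. By \eqref{eq:triangular}, the map $\bigoplus U_l\to\bigoplus TU_l$ induced by $T(k)$ is block triangular. Its diagonal blocks are invertible and independent of $k$. After clearing denominators, we obtain homomorphisms $\bZ^r\to\cH_j$ and $\cH_{j+n-1}\to\bZ^r$ whose composite with $T(k)$ has a non-zero determinant $\delta$ independent of $k$.

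Consider the image of $T(k)$ in $\cH_{j+n-1}/\text{torsion}$. Its saturation has rank $r$, and so embeds in $\bZ^r$. The image therefore has index at most $|\delta|$ in its saturation. So the torsion of the cokernel has order at most $|\delta|$ times that of the torsion of $\cH_{j+n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}
If $M$ is odd-dimensional or non-orientable we may take $N=1$, by Theorem \ref{thm:a}. Otherwise, suppose first that we are not in the excluded case. The right-hand group in \eqref{eq:ses} is a subgroup of $\cH_{i-n}$, and the left-hand group has bounded torsion by Proposition \ref{prop:bounded}. (If $i<n-1$ it is just $\cH_i$.) So a single integer $N$ annihilates the torsion of $H_i(C_k(M);\bZ)$ for all $k\geq2i$. This group is then determined by its rank $b_i$ and the orders of its $m$-torsion subgroups for $m\mid N$. By Proposition \ref{prop:gcd}, these depend only on $\gcd(2k-\chi,N)$.

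Now let $M$ be a rational homology sphere and $i=n-1$. Let $1\in H_0(C_0)$ be the class of the empty configuration. The sphere around the puncture bounds in $M^\star$, so $T1=0$ and $T(k)1=-(2k-2)\,\pi1$. By \eqref{eq:ses},
\[
H_{n-1}(C_k(M);\bZ)\cong\cH_{n-1}/\langle(2k-2)\,\pi1\rangle .
\]
In weight $2$ the homology of the complex $L$ is spanned by $o\cdot o$, so $H_n(C_2(M);\bQ)=0$. By \eqref{eq:les}, the element $T(2)1=-2\pi1$ is rationally non-zero. Hence $\pi1$ has infinite order in $\cH_{n-1}$, and order $2k-2$ in the quotient.\qed

\begin{thebibliography}{RW24}

\bibitem[BM]{BM} M.~Bendersky and J.~Miller, \emph{Localization and homological stability of configuration spaces}, Q. J. Math. 65 (2014), 807--815.

\bibitem[BS]{BS} A.~Bianchi and A.~Stavrou, \emph{Homology of configuration spaces of surfaces modulo an odd prime}, arXiv:2307.08664.

\bibitem[BZ]{BZ} P.~Blagojevi\'c and G.~Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. 200 (2014).

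\bibitem[CP]{CP} F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015), 753--805; arXiv:1406.4916.

\bibitem[Ca]{Ca} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem[Ch]{Ch} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. 188 (2012).

\bibitem[CLM]{CLM} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[EW]{EW} J.~Ellenberg and J.~Wiltshire-Gordon, \emph{Algebraic structures on cohomology of configuration spaces of manifolds with flows}, preprint, 2015.

\bibitem[FT]{FT} Y.~F\'elix and J.-C.~Thomas, \emph{Rational Betti numbers of configuration spaces}, Topology Appl. 102 (2000).

\bibitem[Hi]{Hi} Z.~Himes, \emph{Secondary homological stability for unordered configuration spaces}, arXiv:2103.00672.

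\bibitem[IR]{IR} N.~Idrissi and V.~Roca i Lucio, \emph{Odd-primary torsion in the homology of unordered configurations on the torus}, arXiv:2607.23459.

\bibitem[Kn]{Kn} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017).

\bibitem[KM]{KM} A.~Kupers and J.~Miller, \emph{Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. 144 (2016), 5457--5468.

\bibitem[McD]{McD} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975).

\bibitem[Mi]{Mi} R.~J.~Milgram, \emph{The homology of symmetric products}, Trans. Amer. Math. Soc. 138 (1969).

\bibitem[Nag]{Nag} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, Ph.D. thesis, University of Wisconsin--Madison, 2015.

\bibitem[RW13]{RW13} O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. 64 (2013).

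\bibitem[RW24]{RW24} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, arXiv:2306.02345; see also the corrigendum with S.~A.~Moore.

\bibitem[Ri]{Ri} B.~Richter, \emph{Divided power structures and chain complexes}, Contemp. Math. 504 (2009).

\bibitem[Se]{Se} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

\bibitem[Ya]{Ya} M.~Yameen, \emph{Homological monotonicity for configuration spaces of manifolds}, arXiv:2306.09658.

\end{thebibliography}
\end{document}
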